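\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{m}}
\newcommand{\leff}{\tilde\lambda_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\im}{\operatorname{Im}}

\title{The Shortest Lattice Sum for Gravitational Interaction\\ in the Chimney Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many terms are needed to compute the screened gravitational potential of a point mass in the equal-sided chimney topology $T\times T\times R$ with relative accuracy $e^{-L}$. Plain Yukawa summation takes of order $L^2$ terms, Ewald summation about $2L$, and its recent prolate version about $L$. We construct a formula with
$(2b/\pi+o(1))\,L/\sqrt{\ln L}$
terms, where $b=0.7642\ldots$ is the Landau--Ramanujan constant. Its error bound holds at every point and for every screening length, and a similar bound holds for the force. We prove that no combination of an axially symmetric cut-off image kernel with Fourier modes is asymptotically shorter, so the constant is sharp. We also prove that every spherically symmetric splitting needs at least $(1-o(1))L$ terms. An explicit version of the new formula guarantees $0.1\%$ accuracy with at most ten terms.
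\end{abstract}

\section{Introduction}

The Einstein equations are local and leave the global shape of space open. A spatially flat Universe may be periodic in one, two or three directions. The case of two periodic directions is known as the chimney topology $T\times T\times R$. Observations of the microwave background bound its periods from below but do not exclude it \cite{Planck}. In such a space each body acts together with a planar lattice of its images, so every evaluation of the gravitational field requires a lattice sum.

In the cosmic screening approach, the potential obeys a Helmholtz-type equation with an effective screening length \cite{Eingorn,Canay}. Eingorn, McLaughlin, Canay, Brilenkov and Zhuk \cite{source} solved this equation for the chimney in three ways: by a Fourier series, by a sum of Yukawa potentials, and by the Yukawa--Ewald sum of \cite{Mazars}. They asked which expression reaches a given relative accuracy $\eps$ with the fewest terms. For $\eps=10^{-3}$, eight field points and four screening lengths, they found the Yukawa sum preferable when the screening length is below the period, and the Ewald sum preferable otherwise.

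More economical splittings than Ewald's \cite{Ewald} are known. Natoli and Ceperley \cite{NC} and, in two dimensions, Holzmann and Bernu \cite{HB} fitted a cut-off radial kernel numerically on the reciprocal lattice. They gained accuracy but did not obtain a rate of convergence. The best rate known to us comes from replacing the Gaussian with a prolate spheroidal function \cite{JG,Liang,Bostrom}, which has recently been done for doubly periodic cells as well \cite{Krantz}. This roughly halves the product of the two cutoffs. The number of terms remains proportional to
\[
L\equiv\ln(1/\eps).
\]

In the present paper we show that fewer terms suffice, and we find the minimum over the whole class of formulas considered in \cite{NC,HB}, extended by an arbitrary dependence on the open coordinate. The minimum is asymptotic to $0.486\ldots\times L/\sqrt{\ln L}$. The gain has an arithmetic origin. Gaussian and prolate screening clouds have small Fourier transforms at \emph{all} large wave vectors, but only the circles through reciprocal lattice points matter. The squared radii of these circles are sums of two squares, and such integers have density zero. A cloud of moderate size can therefore have a transform that vanishes on very many of the circles.

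Several ingredients have precedents. Compactly supported clouds go back to Bertaut \cite{Bertaut}, and a cloud spread only in the periodic plane is used in \cite{Gan}. In tomography, a zero of a radial window is placed on the nearest reciprocal shell to approximate a partition of unity \cite{ML,Nilchian}. Transforms vanishing on all lattice circles occur in the Steinhaus tiling problem \cite{KW}. Our distribution of zeros is modelled on the constrained equilibrium measures of discrete polynomial approximation \cite{Rakhmanov}.

The paper is organized as follows. Section~\ref{sec:methods} specifies the class of formulas and derives a new exact expression for the potential. Section~\ref{sec:pot} bounds its error, constructs the optimal cloud and proves the lower bounds. Section~\ref{sec:force} treats the force. Section~\ref{sec:concl} summarizes the results and their limits.

\section{Methods}\label{sec:methods}
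\subsection*{The Model and Basic Equations}

Let both tori have comoving period $l$. We measure the coordinates $\bx=(x,y)$ and $z$ in units of $l$, and put $\mu=1/\leff=al/\lambda_{\mathrm{eff}}$, where $a$ is the scale factor and $\lambda_{\mathrm{eff}}$ the effective screening length. In units of $-G_Nm_0/(c^2al)$, the shifted potential of a mass $m_0$ at the origin is \cite{source}
\begin{equation}\label{Phi}
\Phi(\bx,z)=\sum_{\bk\in\mathbb Z^2}G(|\bx-\bk|,z),\qquad
G(\rho,z)=\frac{e^{-\mu r}}{r},\qquad r=\sqrt{\rho^2+z^2}.
\end{equation}
We take planar Fourier transforms with the kernel $e^{-2\pi i\boldsymbol\xi\cdot\bx}$ and write the transform of a radial function in terms of $u=|\boldsymbol\xi|^2$. With the abbreviations
\[
M=\sqrt{\mu^2+p^2},\qquad v=\frac{M^2}{4\pi^2},\qquad q=\sqrt{4\pi^2u+\mu^2},
\]
we have the standard representations
\begin{equation}\label{Ghat}
G(\rho,z)=\frac2\pi\int_0^\infty K_0(M\rho)\cos (pz)\,dp,\qquad
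\widehat G(u,z)=\frac{2\pi e^{-q|z|}}{q}=\frac1{\pi^2}\int_0^\infty\frac{\cos (pz)\,dp}{u+v}.
\end{equation}

We compare finite expressions of the form
\begin{equation}\label{class}
\Phi_{\mathrm{app}}(\bx,z)=\sum_{\bk\in\mathbb Z^2}g(|\bx-\bk|,z)+\sum_{\bq\in\cM}c_{\bq}(z)\,e^{2\pi i\bq\cdot\bx},
\qquad g(\rho,z)=0\ \text{ for }\rho\geq R.
\end{equation}
Here $\cM\subset\mathbb Z^2$ is any finite set, the $c_{\bq}$ are any functions, and $g(\cdot,z)$ is any kernel integrable over the plane. All of them may depend on $\mu$ and $\eps$. The class contains the three series of \cite{source}, with images selected by their distance from the field point, as well as the optimized and prolate splittings.

The \emph{length} of \eqref{class} is its mean number of terms,
\begin{equation}\label{length}
n=\pi R^2+|\cM|.
\end{equation}
At any particular point, the number of images is $\pi R^2+O(R+1)$. We say that \eqref{class} has accuracy $\eps$ if $|\Phi-\Phi_{\mathrm{app}}|\le\eps\Phi$ everywhere outside the sources. The infimum of the lengths of such expressions is denoted by $n_{\min}(\eps)$.

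Our expression is built from a \emph{window of radius $R$}. By this we mean a convergent product
\begin{equation}\label{W}
W(u)=\prod_{j\ge1}\Bigl(1-\frac{u}{t_j}\Bigr),\qquad 0<t_1\le t_2\le\ldots,
\end{equation}
with the properties
\begin{gather}
|W(u)|\le Ce^{2\pi R|\im\sqrt u|}\quad(u\in\mathbb C),\qquad W(u)=O(u^{-3/2})\quad(u\to+\infty),\label{W1}\\
\#\{j:t_j\le t\}\ge\lfloor\sqrt t\rfloor+\lfloor\sqrt{t/2}\rfloor\qquad(t>0).\label{W2}
\end{gather}
The first inequality in \eqref{W1} holds whenever $k\mapsto W(k^2)$ has exponential type at most $2\pi R$ and is bounded for real $k$ \cite[Ch.~6]{Boas}.

For complex $\boldsymbol\xi$ we have $|\im(\xi_1^2+\xi_2^2)^{1/2}|\le|\im\boldsymbol\xi|$. The Paley--Wiener theorem then shows that $W$ is the transform of a continuous radial cloud $w$ supported in the disc $\rho\le R$. In particular,
\begin{equation}\label{Wminus}
W(-v)=2\pi\int_0^Rw(\varrho)\,I_0(M\varrho)\,\varrho\,d\varrho .
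\end{equation}
By \eqref{W}, this quantity is at least $1$ and grows faster than any power of $v$.

We smear the source with this cloud, normalizing it separately for each axial wave number $p$:
\begin{equation}\label{S}
S(\rho,z)=\frac2\pi\int_0^\infty\frac{\bigl(w*K_0(M|\cdot|)\bigr)(\rho)}{W(-v)}\cos (pz)\,dp .
\end{equation}
The integral converges uniformly and in $L^1(\mathbb R^2)$, since $\|K_0(M|\cdot|)\|_1=2\pi/M^2$. By Graf's addition theorem, the mean of $K_0(M|\bx-\bx'|)$ over the circle $|\bx'|=\varrho$ equals $I_0(M\min(\rho,\varrho))\,K_0(M\max(\rho,\varrho))$, where $\rho=|\bx|$. Together with \eqref{Ghat} and \eqref{Wminus}, this shows that $g\equiv G-S$ vanishes for $\rho\ge R$. For $0<\rho<R$ it gives
\begin{equation}\label{g}
g(\rho,z)=4\int_0^\infty\frac{\cos (pz)\,dp}{W(-v)}\int_\rho^R\bigl[K_0(M\rho)I_0(M\varrho)-I_0(M\rho)K_0(M\varrho)\bigr]w(\varrho)\,\varrho\,d\varrho .
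\end{equation}

The planar transform of \eqref{S} is $W(u)Z_u(z)$, where
\begin{equation}\label{Z}
Z_u(z)=\frac1{\pi^2}\int_0^\infty\frac{\cos (pz)\,dp}{(u+v)\,W(-v)} .
\end{equation}
The function $S$ is continuous and decays exponentially in $\rho$, and its transform is summable over $\mathbb Z^2$ by \eqref{W1}. Poisson summation therefore yields the exact identity
\begin{equation}\label{exact}
\Phi=\Phi_W+\sum_{\bq\ne0}W(|\bq|^2)\,Z_{|\bq|^2}(z)\cos(2\pi\bq\cdot\bx),
\end{equation}
where
\begin{equation}\label{PhiW}
\Phi_W(\bx,z)=\sum_{|\bx-\bk|<R}g(|\bx-\bk|,z)+Z_0(z).
\end{equation}

Formula \eqref{PhiW} is our replacement for the three series. It belongs to the class \eqref{class} and has length $\pi R^2+1$. We call the positive integers of the form $|\bq|^2$ \emph{shells}. Each zero of $W$ that lies on a shell removes that entire shell from the remainder in \eqref{exact}.

\section{Results}
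\subsection{Gravitational Potentials}\label{sec:pot}

We establish three statements.

\medskip\noindent\textbf{(I)} \emph{For every window, every $\mu>0$ and every field point,}
\begin{equation}\label{err}
|\Phi-\Phi_W|\le\delta_W\,\Phi,\qquad \delta_W\equiv\sum_{\bq\ne0}\bigl|W(|\bq|^2)\bigr| .
\end{equation}

\noindent\textbf{(II)} \emph{For every fixed $\mu>0$, as $L=\ln(1/\eps)\to\infty$,}
\begin{equation}\label{main}
n_{\min}(\eps)=\Bigl(\frac{2b}{\pi}+o(1)\Bigr)\frac{L}{\sqrt{\ln L}},
\end{equation}
\emph{where $b=0.7642\ldots$ is the Landau--Ramanujan constant. This asymptotic length is attained by \eqref{PhiW} with a window that does not depend on $\mu$.}

\medskip\noindent\textbf{(III)} \emph{For every fixed $\mu>0$, if the kernel in \eqref{class} is an integrable function on $\mathbb R^3$ that depends only on $r$ and vanishes for $r\geq R$, then accuracy $\eps$ requires $n\ge L-O(\sqrt L)$.}

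\subsubsection{Uniform Error Bound}\label{sec:err}

Let $E_1,E_2,\ldots$ be independent exponential random variables of unit mean, and let $\tau=\sum_jE_j/t_j$. Then $1/W(-v)=\mathbb E\,e^{-v\tau}$. Introduce the positive function
\[
\gamma(s,z)=\frac1{\pi^2}\int_0^\infty e^{-vs}\cos (pz)\,dp=\frac{1}{\sqrt{\pi s}}\exp\Bigl(-\frac{\mu^2s}{4\pi^2}-\frac{\pi^2z^2}{s}\Bigr).
\]
Writing $1/(u+v)$ as a Laplace integral in \eqref{Z}, we obtain
\begin{equation}\label{Zheat}
Z_u(z)=\int_0^\infty\gamma(s,z)\,\mathbb E\bigl[e^{-u(s-\tau)}\mathbf 1_{\tau\le s}\bigr]ds,\qquad
0\le Z_u\le Z_0=\int_0^\infty\gamma(s,z)\,\mathbb P(\tau\le s)\,ds .
\end{equation}
(The Ewald formula corresponds to a Gaussian cloud, for which $\tau$ is a constant.) In view of \eqref{exact}, statement (I) follows once we show that $Z_0\le\Phi$.

We have $G=\int_0^\infty\gamma(s,z)(\pi/s)e^{-\pi^2\rho^2/s}ds$. Summing over the images gives
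\begin{equation}\label{Phiheat}
\Phi=\int_0^\infty\gamma(s,z)\,\theta_s(x)\,\theta_s(y)\,ds,\qquad\theta_s(x)=\sum_{j\in\mathbb Z}e^{-j^2s+2\pi ijx}.
\end{equation}
Jacobi's triple product shows that $\theta_s(x)\ge\theta_s(1/2)>0$. Moreover,
\[
\int_0^\infty e^{-vs}\theta_s(1/2)\,ds=\frac{\pi}{\sqrt v\,\sinh(\pi\sqrt v)}=\frac1v\prod_{j\ge1}\frac{j^2}{j^2+v},
\]
which is the known identity $\theta_s(1/2)=\mathbb P(\sum_jE_j/j^2\le s)$ \cite{BPY}.

Let $(E'_j)$ be an independent copy of $(E_j)$. The variable $\max(E_j,E_j')$ has the same distribution as $E_j+E'_j/2$. Hence
\[
\theta_s(1/2)^2\ge\mathbb P\Bigl(\sum_j\frac{\max(E_j,E_j')}{j^2}\le s\Bigr)
=\mathbb P\Bigl(\sum_j\Bigl[\frac{E_j}{j^2}+\frac{E'_j}{2j^2}\Bigr]\le s\Bigr)\ge\mathbb P(\tau\le s).
\]
The last step uses \eqref{W2}, which says that $t_i$ does not exceed the $i$th smallest of the numbers $j^2$, $2j^2$. Comparing \eqref{Zheat} with \eqref{Phiheat}, we find
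\begin{equation}\label{ZPhi}
Z_0(z)\le\Phi(\bx,z).
\end{equation}
This proves (I).

\subsubsection{A Formula with Ten Terms}

Let $\mathcal S=\{1,2,4,5,8,9,10\}$ be the set of the first seven shells. Take $R=3/2$ and
\begin{equation}\label{W10}
W(u)=\frac{22!\,J_{22}(3\pi\sqrt u)}{(3\pi\sqrt u/2)^{22}}\prod_{t\in\mathcal S}\Bigl(1-\frac ut\Bigr).
\end{equation}
Inside its disc, the cloud is the polynomial
\[
w=\frac{22}{\pi R^2}\prod_{t\in\mathcal S}\Bigl(1+\frac{\partial_x^2+\partial_y^2}{4\pi^2t}\Bigr)\Bigl(1-\frac{\rho^2}{R^2}\Bigr)^{21}.
\]
Condition \eqref{W1} is clear. For $t<25$, the seven shells already ensure \eqref{W2}. The positive zeros of $J_{22}$ are spaced by more than $\pi$ and approach $(i+43/4)\pi$, so the $i$th zero lies below that value \cite[Ch.~15]{Watson}. For $t\ge25$, the left side of \eqref{W2} is thus at least $3\sqrt t-19/4$, which exceeds $(1+2^{-1/2})\sqrt t$.

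The first surviving shell is $u=13$. The inequality $J_{22}(X)^2\le(2/\pi)(X^2-22^2)^{-1/2}$ for $X>22$ \cite[\S13.74]{Watson} gives $|J_{22}(3\pi\sqrt u)|<0.157$ for $u\ge13$. Also $22!/[28800\,(3\pi/2)^{22}]<60.3$, where $28800$ is the product of the seven shells. Consequently,
\[
|W(u)|\le9.5f(u),\qquad f(u)=u^{-11}\prod_{t\in\mathcal S}(u-t)\le u^{-4}\qquad(u\ge13).
\]
The quantity $uf'/f=\sum_{t\in\mathcal S}t/(u-t)-4$ decreases and changes sign between $17$ and $18$. On the integers, therefore, $f\le\max\{f(17),f(18)\}<5.6\times10^{-7}$.

There are $37$ lattice points with $|\bq|^2\le10$ and $113$ with $|\bq|^2\le36$. For $t\ge36$ there are at most $\pi(\sqrt t+2^{-1/2})^2<4t$ with $|\bq|^2\le t$. Partial summation of the tail gives
\begin{equation}\label{delta10}
\delta_W\le9.5\Bigl[76\times5.6\times10^{-7}+\frac{16}{3\cdot36^3}-\frac{113}{36^4}\Bigr]<9\times10^{-4}.
\end{equation}

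An open disc of radius $3/2$ contains at most nine lattice points. Nine images and the axial term $Z_0$ therefore give $0.1\%$ accuracy at all points and for all screening lengths. For comparison, at the points tabulated in \cite{source} the Yukawa sum needs up to $174$ terms for $\leff=1$ and up to $1418$ for $\leff=3$. The Ewald sum, with the splitting parameter chosen there, needs up to $15$ pairs of real-space and Fourier terms.

\subsubsection{The Asymptotically Optimal Window}\label{sec:upper}

Let $B(t)$ be the number of shells not exceeding $t$. Landau's theorem \cite{Landau}, in the refined form given by the Selberg--Delange method \cite[Ch.~II.5]{Tenenbaum}, states that
\begin{equation}\label{Landau}
B(t)=\frac{t}{\sqrt{\ln t}}\Bigl[b+\frac{b_1}{\ln t}+\frac{b_2}{\ln^2t}+O\Bigl(\frac1{\ln^3t}\Bigr)\Bigr]
\end{equation}
for certain constants $b_1,b_2$. For a large integer $A$, put
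\begin{equation}\label{NR}
N=B(A),\qquad R_A=\frac{2N}{\pi\sqrt A},\qquad\text{so that}\quad\pi R_A^2\sim\frac{2b}{\pi}\,\frac{2N}{\sqrt{\ln N}}.
\end{equation}
For $\sqrt A\le t\le3A$ we have $t\,|(\ln t)^{-1/2}-(\ln A)^{-1/2}|=O(t\,|\ln(A/t)|\ln^{-3/2}A)$, and smaller $t$ are trivial. Hence
\begin{equation}\label{disc}
B(t)-Nt/A=O\bigl(A\ln^{-3/2}A\bigr)\qquad(0\le t\le3A).
\end{equation}

We shall place zeros on all shells up to $A$, and space the remaining zeros so that the envelope of $W$ is flat beyond $A$. The appropriate smooth counting function $\sigma$ is defined by $\sigma(0)=0$ and
\begin{equation}\label{sigma}
\sigma'(t)=\frac{N}{\pi A}\int_0^{\min(A,t)}\frac{dc}{\sqrt{c(t-c)}}=\frac{2N}{\pi A}\arcsin\min\bigl(1,\sqrt{A/t}\bigr).
\end{equation}
It equals $Nt/A$ on $[0,A]$. It also satisfies
\begin{equation}\label{sigprop}
\sigma'(t)\le\frac NA\min\bigl(1,\sqrt{A/t}\bigr)\le1,\qquad
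\sigma'(t)\le\frac N{2A}\ \ (t\ge2A),\qquad
\sigma(t)\le2R_A\sqrt t,
\end{equation}
and $\sigma(t)\sim2R_A\sqrt t$ as $t\to\infty$.

For $u\ge0$, the substitution $t=c+\zeta^2$ gives
\[
\int_c^\infty\ln\Bigl|1-\frac ut\Bigr|\frac{dt}{\sqrt{t-c}}=2\pi\bigl(\sqrt{(c-u)_+}-\sqrt c\bigr).
\]
It follows that
\begin{equation}\label{U}
U(u)\equiv\int_0^\infty\ln\Bigl|1-\frac ut\Bigr|\,d\sigma(t)=-2N+\frac{2N}A\int_0^A\sqrt{(1-u/c)_+}\,dc .
\end{equation}
Thus $-2N\le U(u)\le0$ for all $u\geq0$, and $U(u)=-2N$ for $u\ge A$.

Two tools let us pass from $\sigma$ to discrete zeros. Let $\nu$ be the counting function of a positive sequence, with $\nu-\sigma$ bounded. First, the product of the form \eqref{W} with these zeros has order $1/2$, and
\begin{equation}\label{growth}
\ln\Bigl|\prod_j(1-u/t_j)\Bigr|\sim2\pi R_A|\im\sqrt u|
\end{equation}
along every ray other than the positive axis \cite[Ch.~4]{Boas}. Its maximum modulus is attained on the negative axis.

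Second, for $u>0$ and $D\ge1$, define the truncated logarithm
\[
\varphi(t)=\ln\frac{\max(|t-u|,D)}{t}\ \ge\ \ln\Bigl|1-\frac ut\Bigr|,\qquad
-\varphi'(t)=\frac1t-\frac{\mathbf 1_{|t-u|>D}}{t-u}.
\]
Note that $\varphi'>0$ exactly when $t>u+D$. Integration by parts gives
\begin{equation}\label{parts}
\int\varphi\,d\nu=U(u)+\vartheta+\int_0^\infty(\nu-\sigma)(-\varphi')\,dt,\qquad0\le\vartheta\le2D .
\end{equation}
Here $\vartheta=\int\varphi\,d\sigma-U(u)$, and its bound follows from $\sigma'\le1$.

Now let $t_1,\ldots,t_N$ be the shells up to $A$, and define $t_j$ for $j>N$ by $\sigma(t_j)=j$. Our window is
\begin{equation}\label{WA}
W_A(u)=\Bigl(\frac{\sin\pi\sqrt u}{\pi\sqrt u}\Bigr)^{6}\prod_{j\ge1}\Bigl(1-\frac u{t_j}\Bigr).
\end{equation}
Let $\nu$ count these $t_j$. By \eqref{disc}, we may choose $D\asymp A\ln^{-3/2}A$ so that $|\nu-\sigma|\le\min(t,D)$ on $[0,A]$. This interval contributes at most
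\[
D\bigl[1+\ln(A/D)\bigr]+2D\ln(1+A/D)
\]
to the last integral in \eqref{parts}. For $t>A$ we have $-1<\nu-\sigma\le0$, so the remaining range contributes at most $\int_{u+D}^\infty\varphi'\,dt=\ln(1+u/D)$. Since $D\ln(A/D)=O(N\ln\ln N/\ln N)$, we arrive at
\begin{equation}\label{WAbound}
|W_A(u)|\le\frac{1}{(1+u)^2}\exp\Bigl[U(u)+O\Bigl(\frac{N\ln\ln N}{\ln N}\Bigr)\Bigr]\qquad(u\ge0).
\end{equation}

By \eqref{growth} and \eqref{WAbound}, condition \eqref{W1} holds with $R=R_A+3$. The zeros of the sine alone ensure \eqref{W2}. Since $W_A$ vanishes on every shell up to $A$, and $U=-2N$ beyond $A$,
\begin{equation}\label{deltaA}
\delta_{W_A}\le\exp\Bigl[-2N+O\Bigl(\frac{N\ln\ln N}{\ln N}\Bigr)\Bigr].
\end{equation}
By (I), accuracy $\eps$ is therefore reached for some $A$ with $2N\sim L$, for all $\mu$ at once. By \eqref{NR}, the length $\pi(R_A+3)^2+1$ is asymptotic to $(2b/\pi)L/\sqrt{\ln L}$. This proves the upper bound in (II).

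The gain does not rest on large cancellations among the images. Equations \eqref{Zheat}, \eqref{ZPhi} and \eqref{WAbound} give $|S|\le Z_0\int|W_A|\,d^2\xi\le e^{o(L)}\Phi$. The absolute values of the terms in \eqref{PhiW} thus add up to at most $e^{o(L)}\Phi$.

\subsubsection{Nonexistence of Shorter Formulas}\label{sec:lower}

Fix $\mu$, and let an expression \eqref{class} have accuracy $\eps$ and length at most $n$, with $n$ large. We use only the plane $z=0$. The transform $\widehat g(u)$ of $g(\cdot,0)$ is entire and satisfies $|\widehat g(u)|\le\|g(\cdot,0)\|_1e^{2\pi R|\im\sqrt u|}$. No bound on the size of this norm is assumed.

Call a shell \emph{available} if it equals $|\bq|^2$ for some $\bq\notin\cM$. At most $n$ shells are unavailable. Each Fourier coefficient of the error is bounded by $\eps$ times the integral of $\Phi$ over the cell, so
\begin{equation}\label{coef}
|\widehat G(t,0)-\widehat g(t)|\le2\pi\eps/\mu\qquad\text{for every available shell }t.
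\end{equation}
We shall find a linear combination of these differences from which $\widehat g$ drops out.

Let $A$ be the least integer with $\pi R_A^2>n$. Then $R<R_A$ and $\pi R_A^2\sim n$. By \eqref{NR},
\begin{equation}\label{nN}
n\asymp\frac A{\ln A},\qquad2N\sim\frac{\pi}{2b}\,n\sqrt{\ln n}.
\end{equation}

\paragraph{Supply of shells.} We claim that, uniformly for $0\le t'<t$,
\begin{equation}\label{supply}
\sigma(t)-\sigma(t')\le B(t)-B(t')+O\bigl(A\ln^{-3/2}A\bigr).
\end{equation}
It is enough to check this on three ranges. On $[0,2A]$ it follows from \eqref{disc} and $\sigma'\le N/A$. On $[2A,A\ln^2A]$, the error in \eqref{Landau} is $O(A\ln^{-3/2}A)$. The main term there has derivative $(1+o(1))N/A$, which exceeds $\sigma'$ by \eqref{sigprop}.

Beyond $A\ln^2A$, divide the interval into consecutive blocks $(X,X+\sqrt X]$ and one incomplete block. Let $r_2(t)$ be the number of $\bq$ with $|\bq|^2=t$. Sierpi\'nski's estimate $\sum_{t\le X}r_2(t)=\pi X+O(X^{1/3})$ \cite{Sierpinski} shows that $\sum r_2\ge3\sqrt X$ over a complete block. Shiu's theorem \cite{Shiu}, applied to the multiplicative function $(r_2/4)^2$, bounds the second moment over the block:
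\[
\sum r_2^2\ll\frac{\sqrt X}{\ln X}\exp\Bigl(\sum_{\substack{\ell\le2X\ \mathrm{prime}\\ \ell\equiv1\ (\mathrm{mod}\ 4)}}\frac4\ell\Bigr)\ll\sqrt X\ln X .
\]
By the Cauchy--Schwarz inequality, the block contains $\gg\sqrt X/\ln X\gg\sqrt A$ shells. By \eqref{sigprop}, $\sigma$ increases by at most $N/\sqrt A=o(\sqrt A)$ over any block, complete or not. This proves \eqref{supply}.

\paragraph{Selection of nodes.} Run through the available shells in increasing order. Accept a shell $t$ if the number accepted so far, including $t$, is at most $\sigma(t)$. The counting function $\nu$ of the accepted shells satisfies $\nu\le\sigma$.

For a given $t$, let $t'$ be the last rejected available shell not exceeding $t$, or $t'=0$ if there is none. Then $\nu(t')>\sigma(t')-1$ and $\nu(t)-\nu(t')\ge B(t)-B(t')-n$. With the new choice $D=\lceil2n\rceil$, Equations \eqref{nN} and \eqref{supply} give
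\begin{equation}\label{track}
0\le\sigma(t)-\nu(t)\le\min(t,D),\qquad D\ln(A/D)=o(N).
\end{equation}
The interval $(2A,3A]$ contains $(1+o(1))N$ available shells, of which at most $N/2+D$ have been accepted. We may therefore add $3D$ further available shells from this interval. Denote all selected shells by $s_1<s_2<\ldots$, and set
\[
F(u)=\prod_j\bigl(1-u/s_j\bigr).
\]

\paragraph{Size of the derivative.} Let $u=s_j$, so that $|F'(u)|=u^{-1}\prod_{i\ne j}|1-u/s_i|$. The nodes are distinct integers. Replacing each $\ln|1-u/s_i|$, $i\ne j$, by $\varphi(s_i)$ therefore increases their sum by at most $2\ln(D^D/D!)\le2D$. Since $\varphi(u)=\ln(D/u)$,
\[
\ln|F'(u)|\ge\sum_i\varphi(s_i)-3D .
\]
For the originally accepted nodes, \eqref{U}, \eqref{parts} and \eqref{track} give
\[
\int\varphi\,d\nu\ge-2N-\int_0^{u+D}\min(t,D)(-\varphi')\,dt\ge-2N-D-2D\ln(1+u/D).
\]
The added nodes contribute at least $3D\ln[\max(u-3A,D)/(3A)]$. Treating $u\le6A$ and $u>6A$ separately, we obtain
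\[
\ln|F'(u)|\ge-2N-O\bigl(D\ln(A/D)\bigr)+D\max\Bigl(0,\ln\frac u{6A}\Bigr).
\]
Summation over the integer nodes yields
\begin{equation}\label{weights}
\sum_j\frac1{|F'(s_j)|}\le e^{2N+o(N)}.
\end{equation}

\paragraph{Elimination of the kernel.} Let $H$ be either $\widehat g$ or the constant $1$. In both cases $H$ is bounded on the positive axis, so the function
\[
\Psi(u)=\frac{H(u)}{F(u)}-\sum_j\frac{H(s_j)}{F'(s_j)\,(u-s_j)}
\]
is entire. Since $|F(u)/(u-s_j)|\le F(-|u|)$, the product $F\Psi$ has order at most $1/2$, and hence so does $\Psi$. On the imaginary axis, $H/F$ decays faster than any power, by \eqref{growth} and $R<R_A$. The series also tends to zero there. The Phragm\'en--Lindel\"of principle in the left and right half-planes, followed by Liouville's theorem, gives $\Psi\equiv0$.

For $H=\widehat g$, multiply this identity by $u$ and let $u\to i\infty$. For $H=1$, put $u=-v$. The results are
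\[
\sum_j\frac{\widehat g(s_j)}{F'(s_j)}=0,\qquad\sum_j\frac1{F'(s_j)\,(s_j+v)}=-\frac1{F(-v)}.
\]
Integrating the second identity over $p$ and using \eqref{Ghat}, we find
\begin{equation}\label{dual}
\sum_j\frac{\widehat g(s_j)-\widehat G(s_j,0)}{F'(s_j)}=\frac1{\pi^2}\int_0^\infty\frac{dp}{F(-v)} .
\end{equation}

The number of nodes up to $t$ is at most $2\sigma(t)\le4R_A\sqrt t$. Therefore
\[
\ln F(-v)\le\int_0^\infty\frac{4R_A\sqrt t\;v\,dt}{t(t+v)}=4\pi R_A\sqrt v .
\]
The integrand in \eqref{dual} is positive, and the range $0\le p\le1$ alone contributes at least $e^{-O(R_A)}=e^{-o(N)}$. By \eqref{coef} and \eqref{weights}, the left side of \eqref{dual} is at most $(2\pi\eps/\mu)e^{2N+o(N)}$. Hence
\[
L\le2N+o(N)=\Bigl(\frac\pi{2b}+o(1)\Bigr)n\sqrt{\ln n}.
\]
Solving for $n$ completes the proof of (II).

\subsubsection{Comparison with Spherical Splittings}

Now let the kernel be as in (III). Its three-dimensional transform $h(k)$ is an even entire function of exponential type at most $2\pi R$. Let $K$ be the smallest modulus of a vector $\bq\notin\cM$. Counting lattice points gives $K\le\sqrt{|\cM|/\pi}+1$.

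As in \eqref{coef}, we have $|\widehat G(K^2,z)-\widehat g(K^2,z)|\le\eps\,\widehat G(0,z)$ for every $z$. We take the Fourier transform in $z$, with frequency $\zeta$, and put $\eta^2=K^2+\mu^2/(4\pi^2)$. The entire function
\[
Y(\zeta)=1-\pi(\zeta^2+\eta^2)\,h\bigl(\sqrt{K^2+\zeta^2}\bigr)
\]
then satisfies $|Y(\zeta)|\le4\pi^2\eps(\zeta^2+\eta^2)/\mu^2$ for real $\zeta$. It has type at most $2\pi R$, and $Y(i\eta)=1$. The Phragm\'en--Lindel\"of principle for $Y(\zeta)/(\zeta+i\eta)^2$ in the upper half-plane gives
\[
\eps\ge\frac{\mu^2}{16\pi^2\eta^2}\,e^{-2\pi R\eta}.
\]
Finally, $2\pi R\eta\le2\sqrt{\pi R^2|\cM|}+(2\pi+\mu)R\le n+O(\sqrt n)$. This proves (III). The open direction supplies a continuum of wave numbers, so a spherical kernel cannot use the gaps between shells.

Table~\ref{tab} collects the results. Its first three rows are the usual estimates read off from the decay of the summands. For Ewald's parameter $\alpha$ this estimate is $\pi L/\alpha^2+\alpha^2L/\pi$, which is smallest at $\alpha=\sqrt\pi$.

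\begin{table}[ht]
\centering
\caption{Leading-order number of terms for relative accuracy $e^{-L}$ at fixed $\leff$. Real-space and Fourier terms are counted separately and added.}\label{tab}
\medskip
\begin{tabular}{ll}
\hline
Representation & Number of terms\\
\hline
Yukawa sum \cite{source}, bounded $z$ & $\pi\leff^2L^2$\\
Yukawa--Ewald sum \cite{source,Mazars}, best $\alpha$ & $2L$\\
Prolate splitting \cite{JG,Liang,Bostrom,Krantz} & $L$\\
Any spherical splitting, by (III) & at least $L$\\
Formula \eqref{PhiW} with the window \eqref{WA} & $(2b/\pi)L/\sqrt{\ln L}$\\
Any formula \eqref{class}, by (II) & at least $(2b/\pi)L/\sqrt{\ln L}$\\
\hline
\end{tabular}
\end{table}

\subsection{Gravitational Forces}\label{sec:force}

The rescaled force is the gradient of $\Phi$. Its components vanish on symmetry planes, so we measure their errors against the natural scale $\Phi/\leff$.

The nonnegative function $P(z)=\pi\,\mathbb E\,\gamma(\tau,z)$ satisfies $\int P(z)e^{-ipz}dz=1/W(-v)$. Equation \eqref{Z} therefore says that $Z_u=P*\widehat G(u,\cdot)$, with the convolution taken in $z$. Also,
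\[
q\,\widehat G(u,z)=2\pi e^{-q|z|}\le\mu\,\widehat G(0,z).
\]
Convolving with $P$ and using \eqref{ZPhi}, we get
\begin{equation}\label{qZ}
qZ_u\le\mu Z_0\le\Phi/\leff .
\end{equation}
This bound also justifies the termwise differentiation of \eqref{exact} below.

\subsubsection{$x$-Component of the Gravitational Force}

Only the images contribute to this component:
\begin{equation}
\frac{\partial\Phi_W}{\partial x}=\sum_{|\bx-\bk|<R}\frac{x-k_1}{|\bx-\bk|}\,\frac{\partial g}{\partial\rho}(|\bx-\bk|,z).
\end{equation}
The bracket in \eqref{g} vanishes at $\varrho=\rho$, so $\partial g/\partial\rho$ is obtained by replacing that bracket with
\[
-M\bigl[K_1(M\rho)I_0(M\varrho)+I_1(M\rho)K_0(M\varrho)\bigr].
\]
Differentiating a remainder term in \eqref{exact} produces a factor of modulus $2\pi|m_1|\le q$. Hence, by \eqref{qZ},
\begin{equation}\label{fx}
\Bigl|\frac{\partial\Phi}{\partial x}-\frac{\partial\Phi_W}{\partial x}\Bigr|\le\delta_W\frac{\Phi}{\leff}.
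\end{equation}
The same bound holds for the $y$-component.

\subsubsection{$z$-Component of the Gravitational Force}

Here the axial term contributes as well:
\begin{equation}
\frac{\partial\Phi_W}{\partial z}=\sum_{|\bx-\bk|<R}\frac{\partial g}{\partial z}(|\bx-\bk|,z)+Z_0'(z).
\end{equation}
The derivatives are obtained by replacing $\cos(pz)$ with $-p\sin(pz)$ in \eqref{g} and \eqref{Z}. Since $|\partial_z\widehat G|=q\widehat G$ for $z\ne0$ and $P\ge0$, we have $|Z_u'|\le qZ_u$. Therefore
\begin{equation}\label{fz}
\Bigl|\frac{\partial\Phi}{\partial z}-\frac{\partial\Phi_W}{\partial z}\Bigr|\le\delta_W\frac{\Phi}{\leff}.
\end{equation}
In this normalization, the force needs no more terms than the potential.

\section{Conclusions}\label{sec:concl}

We have found the asymptotically shortest formula of the form \eqref{class} for the gravitational potential in the equal-sided chimney Universe. It consists of modified contributions from nearby images and a single function of the open coordinate (Equation~\eqref{PhiW}). For relative accuracy $e^{-L}$ it has about $0.486\,L/\sqrt{\ln L}$ terms, and this constant cannot be lowered. For every fixed screening length, its length is a vanishing fraction of that of the Yukawa, Ewald and prolate sums as the accuracy increases.

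The error bounds \eqref{err}, \eqref{fx} and \eqref{fz} involve one number $\delta_W$, which depends on neither the field point nor $\leff$. The same cloud and cutoff can thus be kept while $\leff$ changes during cosmic evolution. At the accuracy adopted in \cite{source}, ten terms always suffice for the potential.

These results concern the number of terms, which is the criterion of \cite{source}; we make no claim about running time. The kernel \eqref{g} is an integral depending on two coordinates, and in practice it would be tabulated for each $\leff$. For small $\leff$ and modest accuracy, the plain Yukawa sum remains the simplest choice. The lower bound does not cover formulas outside the class \eqref{class}, such as those with kernels that lack axial symmetry.

\end{document}
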